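\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of vanishing correlations and Poisson statistics for the extremes of symmetric exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

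\begin{document}
\maketitle

\begin{abstract}
Start the symmetric simple exclusion process on $\Z^d$ with all particles in the half-space $\{x_1\le 0\}$, and let $N_t$ count those whose first coordinate exceeds $z$ at time $t$. We prove that
\[
0\le E[N_t]-\Var(N_t)\le \big(q^2+2q\log(1/q)\big)E[N_t],
\]
where $q$ is the probability that one random walk from the origin is beyond $z-1$ at time $t$. The proof takes about a page and uses one martingale and one convex function. It gives the theorem of Conroy and Sethuraman that correlations vanish when $E[N_t]$ stays bounded, now for every infinite initial configuration in the half-space and every $d\ge1$. In particular, their additional hypothesis in $d=2,3$ can be dropped. The Poisson and Gumbel limits follow without the strong Rayleigh property.
\end{abstract}

\section{Introduction}

In the symmetric simple exclusion process (SSEP) on $\Z^d$, each particle tries at rate $1$ to jump to a uniformly chosen neighboring site, and succeeds if that site is empty. See \cite{KL,LigBook} for background. Suppose that the particles start in the half-space $\sH_d=\{x\in\Z^d:x_1\le0\}$, and let $N_t$ be the number whose first coordinate exceeds a level $z=z(t)$ at time $t$. The leading particle is at or behind the level exactly when $N_t=0$, so limit laws for $N_t$ yield limit laws for the extremes.

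For infinitely many independent particles, $N_t$ has a Poisson limit as soon as its mean converges. Arratia \cite{Arr83} found the resulting Gumbel law for the leading particle in $d=1$ and left the corresponding problem for SSEP open. Liggett \cite{Lig09}, using the strong Rayleigh property \cite{BBL09}, reduced Poisson convergence in SSEP to convergence of the mean together with
\begin{equation}\label{eq:goal}
E[N_t]-\Var(N_t)\to0 .
\end{equation}
Conroy and Sethuraman established \eqref{eq:goal} for step profiles in $d=1$ in \cite{CS23}. With Gonz\'alez Casanova \cite{CGS25}, they later obtained point process limits in $d=1$ from factorial moments, a method that also applies to $K$-exclusion.

Higher dimensions are the subject of \cite{CS25}. The main theorem there states that boundedness of $E[N_t]$ implies \eqref{eq:goal} for a class of regular, subexponentially growing profiles when $d\ge4$, and under one more hypothesis when $d=2,3$. The authors ask whether this last hypothesis is necessary.

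This article gives a short proof of that theorem. The argument is the same in all dimensions and never examines the shape of the profile. It therefore removes the regularity and growth conditions, as well as the hypothesis in $d=2,3$.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec:disc} compares results and methods with earlier work, and Section \ref{sec:def} sets up notation. The main results are stated in Section \ref{sec:main} and applied to order statistics in Section \ref{sec:gumbel}. Their proofs occupy Sections \ref{sec:thmproof} and \ref{sec:propproof}. The Appendix proves a random walk estimate that is needed only for Section \ref{sec:gumbel}. Numbered references to \cite{CS25} follow its arXiv version.

\section{Discussion of results}\label{sec:disc}

\subsection{Overview of results}\label{sec:overview}

The initially occupied sets in \cite{CS25} have the form
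\begin{equation}\label{eq:shape}
\sR_{\{g_i\}}=\{x\in\sH_d: |x_i|\le g_i(-x_1)\text{ for } i=2,\dots,d\},\qquad g_i:[0,\infty)\to[0,\infty).
\end{equation}
Theorem 4.1 of that paper assumes that $\sup_tE[N_t]<\infty$ and that each $g_i$ is nondecreasing and continuously differentiable, with $g_i(m)-g_i(m-1)\le Cg_i'(m)$ for integers $m\ge1$ and $g_i'/g_i\to0$ at infinity. In low dimensions it assumes also that
\begin{equation}\label{eq:extra}
E\big[G(\zeta_{t/d}-z)1(\zeta_{t/d}>z)\big]=
\begin{cases} o(t^{-1/4}), & d=2,\\ o((\log t)^{-1/2}), & d=3,\end{cases}
\end{equation}
where $G=\prod_i(2g_i+1)$ and $\zeta$ is simple random walk on $\Z$. Its conclusion is \eqref{eq:goal}.

Theorem \ref{thm:main} below reaches the same conclusion from bounded mean alone, for any infinite subset of $\sH_d$. Each set \eqref{eq:shape} contains the negative $x_1$-axis, and so is covered. We also recover the Poisson limit (Corollary \ref{cor:poisson}) and the Gumbel limit (Theorem \ref{thm:gumbel}).

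\subsection{Proof methods}

The proof in \cite{CS25} bounds a sum of covariances by a space-time integral of squared gradients of the particle density. Those gradients are then estimated along the boundary of $\sR_{\{g_i\}}$, which is where the conditions on $\{g_i\}$ and the dependence on $d$ enter.

We instead bound $\Var(N_t)$ from below, using the density itself. Let $\rho_s(y)$ be the density at time $s$, and let $h_s(y)$ be the chance that a walk at $y$ at time $s$ finishes beyond $z$. The variance of $N_t$ is the expected sum of the squared increments of $h$ over all particle jumps. By negative correlation, exclusion suppresses at most a fraction $\rho_s(y)$ of the attempted jumps into $y$. Since the particles start in a half-space, $\rho_s(y)h_s(y)\le q$, with $q$ as in the abstract. Hence at least a fraction $(1-q/h)_+$ of the jumps survive. The expected sum of squared increments with this weight can be read off from a function $\psi$ with $\psi''(v)=2(1-q/v)_+$.

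The individual tools are known. The martingale formula for the variance is standard \cite[Appendix 1]{KL}. Following a convex function along a semigroup is the interpolation familiar from Bakry--\'Emery theory \cite{BGL14}. The bound on $\rho h$ is essentially the case of a constant function in \cite[Lemma 9.3]{CS25}. The earlier argument closest in spirit is that of Vandenberg-Rodes \cite{VR10}, who bounds the variance of the current from below through a generator computation and a term-by-term comparison, with integrands built from gradients of the density. Our generating function estimate is a quantitative form of the comparison with independent walks in \cite[Chapter VIII, Section 1]{LigBook}. What appears to be new is the use of $\psi$ together with the bound on $\rho h$, and the resulting inequality \eqref{eq:main}.

\subsection{Open problems}

The second problem in \cite[Section 2.4]{CS25} concerns the necessity of \eqref{eq:extra}. Theorem \ref{thm:main} shows that this hypothesis is not needed. We do not address the first problem there, which is to find the level $z(t)$ for shapes of superpolynomial growth. We also do not know whether the logarithm in \eqref{eq:main} can be removed.

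\section{Definitions and preliminaries}\label{sec:def}

Let $d\ge1$. We write $x\sim y$ for neighbors in $\Z^d$, and $\sum_{x\sim y}$ runs over \emph{ordered} pairs. The process $\eta_t\in\{0,1\}^{\Z^d}$ and the simple random walk $\zeta^{(d)}_t$ on $\Z^d$ have generators
\[
\sL F(\eta)=\frac1{2d}\sum_{x\sim y}\eta(x)(1-\eta(y))\big(F(\eta^{x,y})-F(\eta)\big),\qquad
\Delta f(x)=\frac1{2d}\sum_{y:\,y\sim x}\big(f(y)-f(x)\big),
\]
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. Walks start at the origin and have law $P$, and $\zeta_t=\zeta^{(1)}_t$. The first coordinate of $\zeta^{(d)}_t$ is distributed as $\zeta_{t/d}$.

The initially occupied set is a deterministic $\sR\subset\sH_d$, and $\P$, $\E$, $\Var$ refer to the process started from it. Put
\[
N_t=\sum_{x:\,x_1>z}\eta_t(x),\qquad \rho_t(x)=\E[\eta_t(x)],\qquad q=q(t,z)=P(\zeta_{t/d}>z-1).
\]
Note that $0<q<1$ for $t>0$. We use two classical facts about SSEP.

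\subsection{The stirring process}

Place a label at each site, and exchange the labels across each edge at rate $1/(2d)$, independently for different edges. The position $\xi_x(t)$ of the label from $x$ is a simple random walk. For every $\sR$, the set $\{\xi_x(t):x\in\sR\}$ evolves as SSEP started from $\sR$ \cite[Chapter VIII, Section 4]{LigBook}. Thus $N_t=\sum_{x\in\sR}1(\xi_x(t)\cdot e_1>z)$, and by symmetry of the walk,
\begin{equation}\label{eq:means}
\E[N_t]=\sum_{x\in\sR}P(x_1+\zeta_{t/d}>z),\qquad \rho_t(y)=P(y+\zeta^{(d)}_t\in\sR).
\end{equation}

\subsection{Negative correlation}

From any deterministic initial configuration,
\begin{equation}\label{eq:negcor}
\E[\eta_t(x)\eta_t(y)]\le\rho_t(x)\rho_t(y),\qquad x\ne y;
\end{equation}
see \cite[Chapter VIII, Theorem 1.1 and Proposition 1.7]{LigBook}. When $\E[N_t]<\infty$, define as in \cite{CS25}
\[
\sS_t=\sum_{x:\,x_1>z}\rho_t(x)^2,\qquad
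\sC_t=-\sum_{\substack{x\ne y\\ x_1,y_1>z}}\Cov(\eta_t(x),\eta_t(y)),\qquad \sE_t=\sS_t+\sC_t .
\]
By \eqref{eq:negcor}, $0\le\sC_t\le(\E[N_t])^2$. Expanding the variance gives
\[
\sE_t=\E[N_t]-\Var(N_t)\ge0 .
\]

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $\sR\subset\sH_d$ be infinite, and let $z=z(t)$ satisfy $\limsup_{t\to\infty}\E[N_t]<\infty$. Then
\[
\lim_{t\to\infty}\sE_t=\lim_{t\to\infty}(\sS_t+\sC_t)=0 .
\]
\end{theorem}

\begin{remark}
Taking $\sR=\sR_{\{g_i\}}$ gives \cite[Theorem 4.1]{CS25} in every dimension. The assumption that $\sR$ is infinite cannot be omitted, since $\sE_t\to1/4$ for a single particle and $z=0$.
\end{remark}

\begin{corollary}\label{cor:poisson}
If $\sR\subset\sH_d$ is infinite and $\E[N_t]\to\lambda<\infty$, then $N_t\Rightarrow\mathrm{Poisson}(\lambda)$.
\end{corollary}

The theorem rests on the first of the following two estimates. The second is used only for the corollary, where it takes the place of the strong Rayleigh property. In both, $\sR\subset\sH_d$, $t>0$ and $z\in\R$ are arbitrary subject to $\E[N_t]<\infty$.

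\begin{prop}\label{prop:var}
We have
\begin{equation}\label{eq:main}
\sE_t\le\big(q^2+2q\log(1/q)\big)\,\E[N_t].
\end{equation}
\end{prop}

\begin{prop}\label{prop:gf}
For $0\le\theta<1$,
\[
0\le e^{-\theta\E[N_t]}-\E\big[(1-\theta)^{N_t}\big]\le\frac{\theta^2}{2}\,\sE_t .
\]
\end{prop}

\section{A Gumbel limit theorem}\label{sec:gumbel}

Let $V(u)=\#\{y\in\sR:-y_1<u\}$. In this section we assume that
\begin{equation}\label{eq:growth}
V(u)\sim\kappa u^\beta\quad\text{as }u\to\infty,\qquad\text{for some }\kappa,\beta\in(0,\infty).
\end{equation}
List the first coordinates of the particles, with multiplicity, as $X^{(0)}_t\ge X^{(1)}_t\ge\cdots$, so that $\{X^{(m)}_t\le z\}=\{N_t\le m\}$. We use the scaling found in \cite{CS25}:
\[
a_t=\log t-\frac{\beta+1}{2\beta}\log\log t-\frac{\log 2\pi}{2\beta},\qquad
b_t=\Big(\frac{\beta t}{d\log t}\Big)^{1/2}.
\]

\begin{theorem}\label{thm:gumbel}
Assume \eqref{eq:growth}, and let $M=\kappa\,\Gamma(\beta+1)\,d^{-\beta/2}\beta^{-(\beta+1)/2}$. For all $x\in\R$ and integers $m\ge0$,
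\[
\lim_{t\to\infty}\P\Big(\frac{X^{(m)}_t}{b_t}-a_t\le x\Big)=\exp\big(-Me^{-\beta x}\big)\sum_{k=0}^m\frac{(Me^{-\beta x})^k}{k!}.
\]
\end{theorem}

\begin{remark}
For the shapes $g_i(u)=c_iu^{\alpha_i}+r_i$ with $c_i>0$ and $\alpha_i,r_i\ge0$, the slice of $\sR_{\{g_i\}}$ at depth $j$ has $\prod_i(2\lfloor g_i(j)\rfloor+1)$ sites. Hence \eqref{eq:growth} holds with
\[
\beta=1+\sum_{i=2}^d\alpha_i,\qquad
\kappa=\frac1\beta\prod_{\alpha_i=0}\big(2\lfloor c_i+r_i\rfloor+1\big)\prod_{\alpha_i>0}2c_i ,
\]
and we obtain \cite[Theorem 5.1]{CS25}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
Take $z=b_t(x+a_t)$. By Corollary \ref{cor:poisson}, it is enough to show that $\E[N_t]\to Me^{-\beta x}$. Let $\varphi$ be the standard Gaussian density, and set $\tau=t/d$, $w=z/\sqrt\tau$ and $\ell=\sqrt\tau/w$. Expanding $w^2$ gives
\begin{equation}\label{eq:w}
w\sim\sqrt{\beta\log t},\qquad \varphi(w)\sim t^{-\beta/2}(\log t)^{(\beta+1)/2}e^{-\beta x},\qquad \ell\to\infty .
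\end{equation}

By \eqref{eq:means}, $\E[N_t]=\sum_{k>z}V(k-z)P(\zeta_\tau=k)$. Since $V(u)\le C(1+u)^\beta$, the tail bound in Lemma \ref{lem:rw} shows that the terms with $k>\tau^{3/5}$ contribute $o(1)$. For the other terms put $v_k=(k-z)/\ell$, so that $k/\sqrt\tau=w+v_k/w$. The local estimate in Lemma \ref{lem:rw} gives
\[
\E[N_t]=(1+o(1))\,\frac{\ell^\beta\varphi(w)}{w}\cdot\frac1\ell\sum_{z<k\le\tau^{3/5}}\frac{V(\ell v_k)}{\ell^\beta}\,e^{-v_k-v_k^2/(2w^2)}+o(1).
\]
The last factor is a Riemann sum of mesh $1/\ell$ over an interval that exhausts $(0,\infty)$. As a function of $v=v_k$, its summand is at most $C(1+v)^\beta e^{-v}$, and it converges to $\kappa v^\beta e^{-v}$ uniformly on compact subsets of $(0,\infty)$. So this factor tends to $\kappa\Gamma(\beta+1)$. Finally, \eqref{eq:w} gives $\ell^\beta\varphi(w)/w\to d^{-\beta/2}\beta^{-(\beta+1)/2}e^{-\beta x}$.
\end{proof}

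\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:poisson}}\label{sec:thmproof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:var}, we need only check that $q\to0$. Since $\sup_kP(\zeta_{t/d}=k)\to0$, each fixed $x\in\sR$ satisfies $P(x_1+\zeta_{t/d}>z)=q+o(1)$. Keeping $n$ terms of the sum in \eqref{eq:means} gives $\E[N_t]\ge nq+o(1)$. Thus $\limsup_tq\le n^{-1}\limsup_t\E[N_t]$ for every $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poisson}]
Theorem \ref{thm:main} and Proposition \ref{prop:gf} give $\E[(1-\theta)^{N_t}]\to e^{-\theta\lambda}$ for $0\le\theta<1$. The limit is the generating function of the Poisson$(\lambda)$ law, and weak convergence follows.
\end{proof}

\section{Proofs of Propositions \ref{prop:var} and \ref{prop:gf}}\label{sec:propproof}

Fix $t$ and $z$. We may assume that $\sR$ is finite. Indeed, if finite sets increase to $\sR$, then in the stirring construction their counts increase to $N_t$, so the first two moments and the generating function converge.

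For finite $\sR$ the process is a Markov chain with bounded jump rates. Therefore, if $F_s(\eta)$ is bounded and has a bounded continuous derivative in $s$,
\begin{equation}\label{eq:kolm}
\E[F_t(\eta_t)]-F_0(\eta_0)=\int_0^t\E\big[(\partial_s+\sL)F_s(\eta_s)\big]\,ds .
\end{equation}
Also, for bounded $f$,
\begin{equation}\label{eq:linear}
\sL\sum_x\eta(x)f(x)=\sum_x\eta(x)\Delta f(x),
\end{equation}
because the terms $\eta(x)\eta(y)(f(y)-f(x))$ cancel in pairs. For $0\le s\le t$, let
\[
h_s(x)=P(x_1+\zeta_{(t-s)/d}>z).
\]
Then $\partial_sh_s=-\Delta h_s$ and $h_t(x)=1(x_1>z)$.

\begin{proof}[Proof of Proposition \ref{prop:var}]
\emph{Step 1: the variance.} The function $m_s(\eta)=\sum_x\eta(x)h_s(x)$ satisfies $(\partial_s+\sL)m_s=0$ by \eqref{eq:linear}. So $m_s(\eta_s)$ is a martingale running from $\E[N_t]$ to $N_t$. A particle jump from $x$ to $y$ changes it by $h_s(y)-h_s(x)$. Applying \eqref{eq:kolm} to $m_s^2$, and then \eqref{eq:negcor}, we get
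\begin{align}
\Var(N_t)&=\frac1{2d}\int_0^t\sum_{x\sim y}\E\big[\eta_s(x)(1-\eta_s(y))\big]\big(h_s(y)-h_s(x)\big)^2\,ds\label{eq:var}\\
&\ge\frac1{2d}\int_0^t\sum_{x\sim y}\rho_s(x)\big(1-\rho_s(y)\big)\big(h_s(y)-h_s(x)\big)^2\,ds.\label{eq:varlower}
\end{align}

\emph{Step 2: the density is small where $h$ is large.} Let $x\sim y$. By \eqref{eq:means} and $\sR\subset\sH_d$,
\[
\rho_s(y)\le P(y_1+\zeta_{s/d}\le0)=P(\zeta_{s/d}\ge y_1).
\]
Since $x_1\le y_1+1$, both $h_s(x)$ and $h_s(y)$ are at most $P(\zeta_{t/d}-\zeta_{s/d}>z-1-y_1)$. The events $\{\zeta_{s/d}\ge y_1\}$ and $\{\zeta_{t/d}-\zeta_{s/d}>z-1-y_1\}$ are independent, and together they force $\zeta_{t/d}>z-1$. Hence
\begin{equation}\label{eq:key}
\rho_s(y)\max\{h_s(x),h_s(y)\}\le q .
\end{equation}

\emph{Step 3: a convex function.} For $\psi\in C^2[0,1]$ with $\psi(0)=0$, write
\[
D_\psi(a,b)=\psi(b)-\psi(a)-\psi'(a)(b-a).
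\]
Apply \eqref{eq:kolm} and \eqref{eq:linear} to $F_s(\eta)=\sum_x\eta(x)\psi(h_s(x))$, for which $F_t(\eta_t)=\psi(1)N_t$. This gives
\begin{equation}\label{eq:psi}
\psi(1)\,\E[N_t]-\sum_{x\in\sR}\psi(h_0(x))=\frac1{2d}\int_0^t\sum_{x\sim y}\rho_s(x)\,D_\psi\big(h_s(x),h_s(y)\big)\,ds .
\end{equation}
Now choose
\[
\psi(v)=\begin{cases}0,&0\le v\le q,\\ v^2-q^2-2qv\log(v/q),&q<v\le1.\end{cases}
\]
This function is $C^2$, with $\psi''(v)=2(1-q/v)_+$. By \eqref{eq:key}, $\psi''(v)\le2(1-\rho_s(y))$ for every $v$ between $h_s(x)$ and $h_s(y)$. Taylor's theorem then yields
\[
D_\psi\big(h_s(x),h_s(y)\big)\le\big(1-\rho_s(y)\big)\big(h_s(y)-h_s(x)\big)^2 .
\]
So by \eqref{eq:varlower}, the right side of \eqref{eq:psi} is at most $\Var(N_t)$. The sum on the left side vanishes, because $h_0\le q$ on $\sH_d$. We conclude that
\[
\Var(N_t)\ge\psi(1)\,\E[N_t]=\big(1-q^2-2q\log(1/q)\big)\E[N_t].\qedhere
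\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gf}]
Subtracting \eqref{eq:var} from \eqref{eq:psi} with $\psi(v)=v^2$ gives
\begin{equation}\label{eq:J}
\sE_t=\sum_{x\in\sR}h_0(x)^2+J,\qquad
J=\frac1{2d}\int_0^t\sum_{x\sim y}\E[\eta_s(x)\eta_s(y)]\big(h_s(y)-h_s(x)\big)^2\,ds .
\end{equation}
Identify a configuration with its occupied set $A$. Let $f_s=1-\theta h_s$ and $F_s(A)=\prod_{x\in A}f_s(x)\in[0,1]$. In $(\partial_s+\sL)F_s$ the jumps to empty sites cancel, since $\partial_sf_s=-\Delta f_s$. What remains is
\begin{align*}
(\partial_s+\sL)F_s(A)&=-\frac1{2d}\sum_{\substack{x\sim y\\x,y\in A}}\big(f_s(y)-f_s(x)\big)f_s(y)\,F_s(A\setminus\{x,y\})\\
&=-\frac{\theta^2}{4d}\sum_{\substack{x\sim y\\x,y\in A}}\big(h_s(y)-h_s(x)\big)^2F_s(A\setminus\{x,y\}),
\end{align*}
where the second line symmetrizes in $x$ and $y$. By \eqref{eq:kolm},
\[
0\le\prod_{x\in\sR}\big(1-\theta h_0(x)\big)-\E\big[(1-\theta)^{N_t}\big]\le\frac{\theta^2}2J .
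\]
Next, $\E[N_t]=\sum_{x\in\sR}h_0(x)$, and $0\le e^{-a}-(1-a)\le a^2/2$ for $a\in[0,1]$. Replacing one factor at a time, we find
\[
0\le e^{-\theta\E[N_t]}-\prod_{x\in\sR}\big(1-\theta h_0(x)\big)\le\frac{\theta^2}2\sum_{x\in\sR}h_0(x)^2 .
\]
Add the last two displays and use \eqref{eq:J}.
\end{proof}

\section{Appendix}

The following estimates are classical. We include the proof for completeness.

\begin{lemma}\label{lem:rw}
For $\tau\ge1$ and $k\ge0$, we have $P(\zeta_\tau\ge k)\le e^{1-k/\sqrt\tau}$. Moreover, as $\tau\to\infty$,
\[
P(\zeta_\tau=k)=(1+o(1))\,\tau^{-1/2}\varphi(k/\sqrt\tau)\qquad\text{uniformly over integers }0\le k\le\tau^{3/5}.
\]
\end{lemma}

\begin{proof}
For complex $\theta$, $E[e^{\theta\zeta_\tau}]=e^{\tau(\cosh\theta-1)}$. The tail bound is Markov's inequality with $\theta=\tau^{-1/2}$.

For the local estimate, take any sequence of integers $k=k(\tau)\in[0,\tau^{3/5}]$, and choose $\theta\ge0$ with $\tau\sinh\theta=k$. Fourier inversion gives
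\[
P(\zeta_\tau=k)=e^{\tau(\cosh\theta-1)-k\theta}\,\frac1{2\pi}\int_{-\pi}^{\pi}e^{\tau(\cos u-1)\cosh\theta+ik(\sin u-u)}\,du .
\]
The exponent in front equals $-k^2/(2\tau)+O(k^4/\tau^3)=-k^2/(2\tau)+o(1)$. After the substitution $u=v/\sqrt\tau$, the integrand tends to $e^{-v^2/2}$ and has modulus at most $e^{-2v^2/\pi^2}$. By dominated convergence, the integral is asymptotic to $\sqrt{2\pi/\tau}$.
\end{proof}

\end{document}
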